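\documentclass[11pt]{article}
\usepackage[top=2cm,bottom=3cm,left=2cm,right=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathcal X}
\newcommand{\BB}{\mathcal B}
\newcommand{\mass}{\mathfrak m}
\newcommand{\dft}{\mathfrak d}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tf}{\tilde f}

\title{Solutions with prescribed singular sets for semilinear elliptic equations in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
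\maketitle

\begin{abstract}
We ask which sets occur as the singular set of a positive weak solution of
$-\Delta u=f(u)$ with zero Dirichlet data in a bounded planar domain. For
superexponential nonlinearities up to and including the Trudinger--Moser
growth, such as $\lambda e^{u^p}$ with $1<p\le2$ and $\lambda ue^{u^2}$, we
prove that every closed set occurs, on every smooth domain that carries a
strict supersolution. Beyond that growth the statement is false, already
for one point. We show, however, that every uniformly perfect set, and in
particular every nondegenerate continuum, occurs for every continuous
nondecreasing $f$ which is not bounded by an exponential. By the regularity
theorem of Brezis and Merle, this last condition on $f$ is also necessary.
\end{abstract}

\section{Introduction}\label{sec:main}

We consider positive weak solutions of
\begin{equation}\label{eq:main}
 -\Delta u=f(u)\quad\text{in }\Omega\subset\R^2,\qquad u=0\quad\text{on }\partial\Omega,
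\end{equation}
where $\Omega$ is a smooth bounded domain. Let $G$ be its Green function, and
write $G\mu=\int G(\cdot,z)\,d\mu(z)$. A function $u\ge0$ is a \emph{weak
solution} if $f(u)\in L^1(\Omega)$ and $u=G[f(u)]$ almost everywhere. The
equation then holds in the sense of distributions in all of $\Omega$. The
\emph{singular set} $S(u)$ consists of the points of $\overline\Omega$ in no
neighborhood of which $u$ is essentially bounded. Our aim is to prescribe
both the domain and the set $S(u)$.

Brezis and Merle \cite{BM91} proved that weak solutions are bounded when
$f(s)\le Ce^{Cs}$. For faster growth, isolated singularities were studied by
Dhanya, Giacomoni, and Prashanth \cite{DGP09}. Singular solutions with
Trudinger--Moser growth were used by Ioku, Ruf, and Terraneo \cite{IRT19} and
by Ibrahim, Kikuchi, Nakanishi, and Wei \cite{IKNW21} to prove nonuniqueness
for heat equations. Fujishima, Ioku, Ruf, and Terraneo \cite{FIRT25}
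constructed singular solutions for a general class of nonlinearities, which
was then enlarged by Kikuchi and Kumagai \cite{KK25} and in \cite{FIRT26}.
All these solutions are radial and have a single singular point, and the disk
on which they satisfy the Dirichlet condition is produced by the construction.

Much more is known for $-\Delta u=u^p$ in dimension $n\ge3$. Pacard
\cite{P93} showed that for $p=n/(n-2)$ the singular set of a weak solution can
be any closed subset of the domain. Chen and Lin \cite{CL99} extended this to
an interval of larger exponents, and Mazzeo and Pacard \cite{MP96} prescribed
finite sets and submanifolds. Our first theorem is the planar counterpart of
Pacard's result. It reaches the critical growth of the Trudinger--Moser
inequality.

We now give the assumptions. Put $\F(s)=e+\int_0^sf(\tau)\,d\tau$. We call $v$
a \emph{strict supersolution} if $v=G\beta\in C(\overline\Omega)$, where
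$\beta$ is a finite measure and $\beta\ge f(v)+\eta$ for some constant $\eta>0$.
\begin{description}[leftmargin=3.2em,labelwidth=2.6em]
\item[$(A_0)$] The function $f:[0,\infty)\to[0,\infty)$ is continuous and
nondecreasing, and \eqref{eq:main} has a strict supersolution.
\item[$(A_1)$] $f$ is locally Lipschitz on $(0,\infty)$ and $C^2$ near
infinity, $s^{-1}\log f(s)\to\infty$ as $s\to\infty$, and
$f+|f'|+|f''|\le C\F(\log\F)^N$ near infinity for some $C,N>0$.
\item[$(A_2)$]
$\displaystyle\frac{sf(s)}{\F(s)}-2\log\F(s)-4\log\frac{\log\F(s)}{s}\longrightarrow-\infty$
as $s\to\infty$.
\end{description}
The nonlinearity $\lambda f$ has a strict supersolution when $\lambda>0$ is
small. If $f(0)>0$, it has one for every $\lambda<\lambda^*$, where
$\lambda^*$ is the supremum of the parameters that admit a bounded solution.
If $f(0)=0$, it has one when $\lambda f'(0)<\lambda_1$, the first Dirichlet
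eigenvalue. Condition $(A_2)$ says that $f$ has at most Trudinger--Moser
growth. It holds if $\limsup sf/(\F\log\F)<2$, and also if $f(s)=s^me^{s^2}$
for large $s$ with $m>-1$.

\begin{theorem}\label{thm:all}
Assume $(A_0)$, $(A_1)$, and $(A_2)$. For every nonempty relatively closed set
$\Sigma\subset\Omega$, problem \eqref{eq:main} has infinitely many positive
weak solutions with $S(u)=\overline\Sigma$.
\end{theorem}

Above the Trudinger--Moser growth, arbitrary sets cannot be prescribed.

\begin{proposition}\label{prop:obstruction}
Let $f\ge0$ be nondecreasing and locally Lipschitz on $[0,\infty)$, and
suppose that
\begin{equation}\label{eq:super}
 \liminf_{s\to\infty}\frac{sf(s)}{\F(s)\log\F(s)}>2.
\end{equation}
If $R>0$ is sufficiently small, then no weak solution of \eqref{eq:main} in
$\Omega=B_R(0)$ has $S(u)=\{0\}$.
\end{proposition}

Our second theorem shows that a mild condition on the set restores the
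conclusion for all nonlinearities. A nonempty compact set $K$ is
\emph{uniformly perfect} if there are $\kappa\in(0,1)$ and $r_K>0$ such that
\begin{equation}\label{eq:UP}
 K\cap\{z:\kappa r\le|z-x|\le r\}\ne\emptyset\qquad(x\in K,\ 0<r\le r_K).
\end{equation}
We call a nonempty relatively closed set $\Sigma\subset\Omega$ \emph{thick} if
every open set which meets $\Sigma$ contains a uniformly perfect subset of
$\Sigma$. Nondegenerate continua, self-similar Cantor sets, and relative
closures of open sets are thick. Thus thick sets have every Hausdorff
dimension in $(0,2]$.

\begin{theorem}\label{thm:thick}
Assume $(A_0)$. The following statements are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\limsup_{s\to\infty}s^{-1}\log f(s)=\infty$.
\item Problem \eqref{eq:main} has an unbounded weak solution.
\item For every thick set $\Sigma\subset\Omega$, problem \eqref{eq:main} has
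infinitely many positive weak solutions with $S(u)=\overline\Sigma$.
\end{enumerate}
\end{theorem}

No differentiability, convexity, or regular variation of $f$ is required
here. For the model nonlinearity we obtain three regimes.

\begin{corollary}\label{cor:model}
Let $f(s)=\lambda e^{s^p}$ with $0<\lambda<\lambda^*$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $0<p\le1$, every weak solution of \eqref{eq:main} is bounded.
\item If $1<p\le2$, every nonempty compact subset of $\Omega$ is the singular
set of infinitely many weak solutions.
\item If $p>2$, the same is true of every thick compact subset. It is false
for $\{0\}$ when $\Omega$ is the unit disk and $\lambda$ is small.
\end{enumerate}
Conclusion \textup{(b)} also holds for $f(s)=\lambda se^{s^2}$ with
$0<\lambda<\lambda_1$.
\end{corollary}

The proof of Theorem~\ref{thm:all} goes as follows. As in \cite{P93}, we place
small isolated singularities at a dense sequence of points of $\Sigma$. In the
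variable $t=\log(1/r)$ the radial equation is $y''+e^{-2t}f(y)=0$. The
solutions of \cite{FIRT25,KK25,FIRT26} are obtained by correcting a fixed
profile from $t=\infty$. We instead solve forward in $t$, starting with a small
slope. A Pohozaev-type functional, of a kind that goes back to Atkinson and
Peletier \cite{AP86}, shows that the slope stays above a power of $1/t$. The
solution is therefore singular and carries an arbitrarily small mass. The same
lower bound lets us invert the linearized operator on functions with zero
circular means. A single application of the Schauder--Tychonoff theorem then
glues all the singularities together.

The proof of Theorem~\ref{thm:thick} is different. We work with solutions of
$-\Delta u=f(u)+\mu$, where $\mu\ge0$ is a measure on a uniformly perfect set
$K$. We show that a fixed fraction of $\mu$ can be transferred to the
nonlinear term by concentrating $\mu$ on very small Cantor subsets of $K$, and
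we iterate, in the spirit of convex integration. The Cantor sets must have an
almost self-similar Green function. We obtain them by carrying out, inside
$K$, the feedback construction of David, Jeznach, and Julia \cite{DJJ23}.

Section~\ref{sec:proof} proves the two theorems and
Proposition~\ref{prop:obstruction}. In Section~\ref{sec:examples} we check our
hypotheses for the class of nonlinearities in \cite{FIRT26} and prove
Corollary~\ref{cor:model}.

\section{Proofs of the main results}\label{sec:proof}

Subsections~\ref{ss:local} and~\ref{ss:glue} prove Theorem~\ref{thm:all}, and
Subsections~\ref{ss:cantor} and~\ref{ss:iterate} prove
Theorem~\ref{thm:thick}. We write $\Gamma(x)=-\frac1{2\pi}\log|x|$. Near a
point chosen as the origin we use the coordinates
$x=e^{-t}(\cos\theta,\sin\theta)$.

\subsection{An isolated singularity of small mass}\label{ss:local}

Assume $(A_0)$--$(A_2)$. Fix $\tf\in C^2([0,\infty))$ equal to $f$ near
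infinity. Then $f-\tf$ is bounded, and
\begin{equation}\label{eq:growth}
 f+|\tf|+|\tf'|+|\tf''|\le C\F(\log\F)^N\quad\text{on }[0,\infty).
\end{equation}
Let $\langle\cdot\rangle$ be the mean over $\theta$, and let $\|\cdot\|$ be
the norm of $L^2(d\theta/2\pi)$.

Fix $\Lambda\ge1$ and a large $t_0$, and put $\sigma=t_0^{-2}$. Let
$\omega\subset B_{e^{-t_0}}(0)$ be a Borel set containing $0$, with indicator
function $\chi$, and let $b$ be a Borel function on $\omega$. We assume that
\begin{equation}\label{eq:data}
 \|1-\chi(t,\cdot)\|\le e^{-t}\quad(t>t_0),\qquad
 -\Lambda\sigma\le b(0)\le\Lambda,\qquad
 |b(x)-b(0)|\le\Lambda|x|\quad(x\in\omega).
\end{equation}
The local problem is to find a density $\rho$ of mass $2\pi\sigma$ such that
$\rho=\chi f(\Gamma*\rho+b)$. We write it as a fixed point problem for the
nonradial part $\phi$ of $\Gamma*\rho$.

Let $\X$ be the set of functions $\phi$ on $[t_0,\infty)\times S^1$ with
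$\langle\phi\rangle=0$, $|\phi|\le e^{-t/2}$, and $C^{1/2}$ seminorm at most
$1$. It is convex and compact for locally uniform convergence. For
$\phi\in\X$, put $\xi=\phi+b-b(0)$ on $\omega$, so that $|\xi|\le2e^{-t/2}$.
Define $y$ and $\hat\rho$ by
\begin{equation}\label{eq:ode}
 y''=-e^{-2t}\langle\hat\rho\rangle,\qquad \hat\rho=\chi f(y+\xi),\qquad
 y(t_0)=b(0)+\sigma t_0,\quad y'(t_0)=\sigma.
\end{equation}
Since $y(t_0)\ge1/(2t_0)$, the argument of $f$ is positive while $y$
increases, and there is a unique local Carath\'eodory solution.

We write $O^*(X)$ for a quantity bounded by $Ct^{N'}X$ for $t\ge t_0$, where
$C$ and $N'$ depend only on $f$ and $\Lambda$. Throughout this subsection
$t_0\ge t_*(\Lambda)$, with a threshold depending only on $f$ and $\Lambda$.

\begin{lemma}\label{lem:ode}
The solution of \eqref{eq:ode} exists on $[t_0,\infty)$ and satisfies
\begin{equation}\label{eq:slope}
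 \tfrac12t^{-5}\le y'\le\sigma,\qquad y(t)\to\infty,\qquad y'(t)\to0.
\end{equation}
Moreover, $\int\hat\rho\,dx=2\pi\sigma$, $\hat\rho\le|x|^{-3}$, and
\begin{equation}\label{eq:taylor}
 e^{-2t}\bigl(\hat\rho+|\tf(y)|+|\tf'(y)|\bigr)=O^*(1),\qquad
 e^{-2t}\bigl\|\hat\rho-\tf(y)-\tf'(y)\phi\bigr\|=O^*(e^{-t}).
\end{equation}
\end{lemma}

\begin{proof}
Put $\tau=t-\Lambda-1\ge t/2$ and
\[
 \PP=\tau(y')^2-yy'+2\tau e^{-2t}\F(y).
\]
Differentiation gives
\begin{equation}\label{eq:poho}
 \PP'=(2\tau y'-y)\bigl(y''+e^{-2t}f(y)\bigr)
      +e^{-2t}\bigl[yf(y)-(4\tau-2)\F(y)\bigr].
\end{equation}
By \eqref{eq:data}, $\PP(t_0)\le-\sigma^2+Ct_0e^{-2t_0}\le-\frac34\sigma^2$.
We work on the maximal interval on which $y$ exists and $\PP<-\sigma^2/2$.
There $yy'>\sigma^2/2$, so $y$ and $y'$ are positive. Concavity gives
$y'\le\sigma$ and $y\le t$, and hence $y'\ge t^{-5}/2$. Furthermore,
$2\tau e^{-2t}\F(y)\le yy'-\tau(y')^2\le y^2/(4\tau)$, so that
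\begin{equation}\label{eq:wall}
 \F(y)\le e^{2t}(y/t)^2\le e^{2t}.
\end{equation}
By \eqref{eq:growth}, $\F'\le Ct^Ne^{2t}$ wherever $\F\le2e^{2t}$. Therefore
$\F(s)\le2e^{2t}$ for $|s-y|\le2e^{-t/2}$, and all the functions on the left
of \eqref{eq:growth} are $O^*(e^{2t})$ at such $s$. Taylor's formula and
\eqref{eq:data} now give \eqref{eq:taylor} on our interval. Since
$\langle\phi\rangle=0$, it follows that $y''+e^{-2t}f(y)=O^*(e^{-t})$.

We use \eqref{eq:wall} twice to obtain
\[
 4t\ge2\log\F(y)+4\log\frac ty
   \ge2\log\F(y)+4\log\frac{\log\F(y)}{y}-4\log2.
\]
By $(A_2)$, the bracket in \eqref{eq:poho} is nonpositive when $y$ exceeds a
constant depending on $\Lambda$. For smaller $y$ it is nonpositive because
$t\ge t_*$. Hence $\PP'\le O^*(e^{-t})$, and integration gives
$\PP\le-\frac58\sigma^2$. The maximal interval is thus $[t_0,\infty)$.

From $(y^2)'\ge\sigma^2$ we get $y\to\infty$. If $y'$ had a positive limit,
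\eqref{eq:wall} would bound $\F$ by an exponential, contrary to $(A_1)$. So
$y'\to0$, and $\int\hat\rho\,dx=-2\pi\int_{t_0}^\infty y''\,dt=2\pi\sigma$.
The bound $\hat\rho\le e^{3t}$ follows from \eqref{eq:taylor}.
\end{proof}

For an exact radial solution, $e^ty'$ solves the linearized equation in the
first angular mode. We adjust the potential slightly to keep this property.
For $t\ge t_0$, put
\[
 k=e^{-2t}\bigl[\tf(y)-\tf(y(t_0))\bigr],\qquad
 \eps=y''+k=O^*(e^{-t}),\qquad \beta=1-\frac k{y'},
\]
and put $\beta=1$ for $t\le t_0$. The function $\beta$ is locally Lipschitz.
Define $V=1-\beta'-\beta^2$, and let $\psi$ solve $\psi'=\beta\psi$ with
$\psi=e^t$ for $t\le t_0$. Then $\psi''=(1-V)\psi$, and $V=0$ for $t<t_0$.
For $t>t_0$, the identity $k'=-2k+e^{-2t}\tf'(y)y'$ and
Lemma~\ref{lem:ode} give
\begin{gather}
 V=e^{-2t}\tf'(y)-\frac{k\eps}{(y')^2}=e^{-2t}\tf'(y)+O^*(e^{-t}),\label{eq:V}\\
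 \psi=e^t\,\frac{y'}\sigma\exp\Bigl(-\int_{t_0}^t\frac{\eps}{y'}\Bigr),\qquad
 \tfrac14t^{-5}e^t\le\psi\le2e^t.\label{eq:psi}
\end{gather}
Put $g=e^{-2t}(\hat\rho-\langle\hat\rho\rangle)-V\phi$ for $t>t_0$, and $g=0$
for $t\le t_0$. Then $\langle g\rangle=0$, and $\|g\|=O^*(e^{-t})$ by
\eqref{eq:taylor} and \eqref{eq:V}.

\begin{lemma}\label{lem:linear}
The problem
\begin{equation}\label{eq:linear}
 -\hat\phi_{tt}-\hat\phi_{\theta\theta}-V\hat\phi=g\quad\text{on }\R\times S^1,
 \qquad\langle\hat\phi\rangle=0,\qquad \hat\phi\to0\quad(|t|\to\infty)
\end{equation}
has a unique solution, whose restriction to $t\ge t_0$ belongs to $\X$. If
$b_n\to b$ pointwise on $\omega$, subject to \eqref{eq:data}, and
$\phi_n\to\phi$ in $\X$, then $\hat\rho_n\to\hat\rho$ in $L^1$ and
$\hat\phi_n\to\hat\phi$ in $\X$. Finally, if $\hat\phi=\phi$ for $t\ge t_0$,
then
\begin{equation}\label{eq:match}
 \Gamma*\hat\rho+b=y+\xi\quad\text{on }\omega\setminus\{0\}.
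\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\hat\phi$ has zero means and solves the differential equation.
Since $\|\hat\phi_\theta\|\ge\|\hat\phi\|$, the function
$Y(t)=\|\hat\phi(t,\cdot)\|$ satisfies
\[
 -Y''+(1-V)Y\le\|g\|\quad\text{where }Y>0.
\]
The operator on the left annihilates $\psi>0$, so it obeys the comparison
principle on bounded intervals. The function
\[
 Z(t)=\psi(t)\int_t^\infty\psi(s)^{-2}\int_{-\infty}^s\psi(s')\|g(s')\|\,ds'\,ds
\]
solves $-Z''+(1-V)Z=\|g\|$. By \eqref{eq:psi}, $Z=O^*(e^{-t})$ for $t\ge t_0$,
and $Z=e^{t-t_0}Z(t_0)$ for $t\le t_0$. On $(-L,L)\times S^1$, the comparison
principle and the Fredholm alternative give a solution with zero means and
zero boundary values, and it satisfies $Y\le Z$. Letting $L\to\infty$, we
obtain a solution of \eqref{eq:linear} with $Y\le Z$. Because $V=O^*(1)$,
interior $H^2$ estimates bound its $C^{1/2}$ norm on $[t,t+1]\times S^1$ by
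$O^*(e^{-t})$. Hence $\hat\phi\in\X$. For uniqueness, compare the norm of the
difference of two solutions with small multiples of
$\psi+\psi\int_t^\infty\psi^{-2}$, which tends to infinity at both ends.

Let $(b_n,\phi_n)\to(b,\phi)$. Gronwall's inequality gives $y_n\to y$ in
$C^1_{\rm loc}$. Thus $\hat\rho_n$, $V_n$, and $g_n$ converge almost
everywhere, with locally uniform bounds. The $\hat\rho_n$ have the same mass
as $\hat\rho$, so they converge in $L^1$. Compactness and uniqueness give
$\hat\phi_n\to\hat\phi$.

Now suppose that $\hat\phi=\phi$ for $t\ge t_0$. Extend $y-b(0)$ by $\sigma t$
for $t\le t_0$. The function $y-b(0)+\hat\phi-\Gamma*\hat\rho$ is harmonic in
$\R^2\setminus\{0\}$, and near $0$ it is at most $C+\sigma\log(1/|x|)$. By
B\^ocher's theorem it is a multiple of $\log|x|$ plus an entire harmonic
function. It tends to $0$ as $|x|\to\infty$, so it vanishes. This is
\eqref{eq:match}.
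\end{proof}

\subsection{Gluing infinitely many singularities}\label{ss:glue}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $v$ and $\eta$ be given by $(A_0)$, and choose $\delta\in(0,1]$ such that
$f(v+\delta)\le f(v)+\eta$. Let $x_1,x_2,\dots$ be a finite or infinite
sequence of distinct points of $\Sigma$ which is dense in $\Sigma$. Choose
$d_j\in(0,1)$ with $4d_j\le\dist(x_j,\partial\Omega)$ and $4d_j\le|x_j-x_i|$
for $i<j$.

Let $\M_0=\{\rho\in L^\infty(\Omega):0\le\rho\le f(v)+\eta\}$. Given a large
$t_j$, put $D_j=B_{e^{-t_j}}(x_j)$. Let $\M_j$ be the set of nonnegative
measures on $\overline D_j$ of mass $2\pi t_j^{-2}$ which, away from $x_j$,
have density at most $|x-x_j|^{-3}$. These sets are convex and weak-$*$
compact. Splitting the integral at $|x-z|=e^{-2t_j}$, we find
\begin{equation}\label{eq:outside}
 G\rho(x)\le C/t_j\qquad(\rho\in\M_j,\ x\in\Omega\setminus D_j).
\end{equation}

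We choose the $t_j$ inductively. The elements of $\M_0,\dots,\M_{j-1}$ have
uniformly bounded masses, and uniformly bounded densities on $B_{2d_j}(x_j)$.
Hence there is $\Lambda_j$, independent of $t_j$, such that the supremum and
the Lipschitz constant of $\sum_{i<j}G\rho_i$ on $B_{d_j}(x_j)$ are at most
$\Lambda_j-2$ for all $\rho_i\in\M_i$. Put $H(x,z)=G(x,z)-\Gamma(x-z)$, and
enlarge $\Lambda_j$ so that $2\pi(|H|+|\nabla_xH|)\le\Lambda_j$ for
$x,z\in B_{d_j}(x_j)$. Now take $t_j\ge\max\{j,\Lambda_j,t_*(\Lambda_j)\}$ so
large that $e^{-t_j}<d_j$ and, for all $\rho\in\M_j$ and $1\le i<j$:
\begin{enumerate}[label=(\alph*)]
\item $G\rho\le2^{-j}\delta$ on $\Omega\setminus D_j$;
\item $|G\rho(x)-G\rho(x_i)|\le2^{-j}|x-x_i|$ for $x\in D_i\setminus D_j$;
\item $D_j$ meets each circle $|x-x_i|=r$ in a set of angular measure at most
$2^{-j}r^2$.
\end{enumerate}
Here (a) follows from \eqref{eq:outside}. So does (b) when $|x-x_i|\ge d_j$,
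while for $|x-x_i|<d_j$ we use $|\nabla G\rho|\le Ct_j^{-2}/d_j$. For (c),
only radii $r\ge3d_j$ matter.

Put $\omega_0=\Omega\setminus\bigcup_{k\ge1}D_k$ and
$\omega_j=D_j\setminus\bigcup_{k>j}D_k$, with indicator functions $\chi_j$.
Then $x_j\in\omega_j$. Since $\sum|D_k|<\infty$, these sets partition $\Omega$
up to a null set. Let $\X_j$ be the set $\X$ with $t_0=t_j$. Given
\[
 \bigl(\rho_0,(\rho_j,\phi_j)_{j\ge1}\bigr)\in
 \mathcal C=\M_0\times\prod_{j\ge1}(\M_j\times\X_j),
\]
define $b_j=H\rho_j+\sum_{k\ne j}G\rho_k$ on $\omega_j$. By (a)--(c) and the
choice of $\Lambda_j$, the pair $(\omega_j,b_j)$ satisfies \eqref{eq:data}
around $x_j$, with $\Lambda=\Lambda_j$ and $t_0=t_j$. Lemmas~\ref{lem:ode}
and~\ref{lem:linear} therefore provide
$(\hat\rho_j,\hat\phi_j)\in\M_j\times\X_j$. We also put
$\hat\rho_0=\chi_0f(\sum_{k\ge0}G\rho_k)$. On $\omega_0$ the sum is at most
$v+\delta$, so $\hat\rho_0\in\M_0$.

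We have defined a map of the compact, convex, metrizable set $\mathcal C$ into
itself. Along a convergent sequence in $\mathcal C$, the potential $G\rho_k$
converges at every point other than $x_k$, because the densities are uniformly
bounded near such a point. By (a), $b_j$ then converges pointwise on
$\omega_j$, and $\sum_kG\rho_k$ converges pointwise on $\omega_0$. Thus the
map is continuous by Lemma~\ref{lem:linear}. The Schauder--Tychonoff theorem
gives a fixed point.

At this fixed point let $u=\sum_{k\ge0}G\rho_k$. On $\omega_j$ we have
$u=\Gamma*\rho_j+b_j$, so $\rho_j=\chi_jf(u)$ by \eqref{eq:match}. The same
identity holds for $j=0$. Hence $f(u)=\sum_k\rho_k$, which is integrable since
$\sum t_j^{-2}<\infty$, and $u$ is a positive weak solution.

By \eqref{eq:match} and \eqref{eq:slope}, $u(x)\to\infty$ as $x\to x_j$ within
$\omega_j$, a set of density one at $x_j$. Thus $\overline\Sigma\subset S(u)$.
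A compact subset of $\overline\Omega\setminus\overline\Sigma$ meets only
finitely many $D_k$ and contains no $x_k$, so $u$ is bounded on it by (a).
Hence $S(u)=\overline\Sigma$.

Finally, the set $\{u>\max v+1\}$ has positive measure and is contained in
$\bigcup D_k$. The measure of this union can be made as small as we wish, so
the construction yields infinitely many different solutions.
\end{proof}

\subsection{Cantor sets and a local supersolution}\label{ss:cantor}

In this subsection and the next we assume only $(A_0)$ and condition (i) of
Theorem~\ref{thm:thick}. The set $K$ is uniformly perfect, with constants
$\kappa$ and $r_K$. The first lemma adapts the construction of \cite{DJJ23} to
$K$.

\begin{lemma}\label{lem:cantor}
There is $A\ge4$, depending only on $\kappa$, with the following property. Put
$\ell=\log A$ and $\gamma=2/A^2$. If $0\in K$ and $0<R\le r_K$, there are open
sets $B_R(0)=O_0\supset O_1\supset\cdots$ and continuous subharmonic functions
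$h,\psi_0,\psi_1,\dots$ on $\R^2$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $O_n$ is a finite union of disks, $|O_n|=\pi R^2\gamma^n$, and
$E=\bigcap O_n$ is a compact subset of $K$ containing $0$;
\item $h$ is harmonic outside $E$, $h=0$ on $E$, $h\le2^{1-n}\ell$ in $O_n$,
and $h\ge2^{-n}\ell$ outside $O_n$;
\item $h>\ell$ for $|x|\ge A^{-1/4}R$, and $h\ge\log(|x|/R)$ for $|x|\ge R$;
\item $0\le\psi_n\le h$, and $\Delta\psi_n\ge(16R^2\gamma^n)^{-1}$ in
$O_n\setminus\overline O_{n+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $c_1=1+\log(1/\kappa)$ and $C_1=e^{3c_1}$, and let $A$ be large compared
with $C_1$. Rescale so that $R=A^{1/2}$, and put $r_n=A^{1/2-n}$. We choose
points $x_\alpha\in K$, indexed by binary words, with $x_\emptyset=0$ and
$x_{\alpha0}=x_\alpha$. For a word $\alpha$ of length $n$, define
\[
 p_\alpha=\sum_{|\alpha'|=n,\ \alpha'\ne\alpha}\log|x_\alpha-x_{\alpha'}|,\qquad
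 q_n=-\ell\sum_{k<n}k2^{-k-1},\qquad s_\alpha=p_\alpha-2^nq_n.
\]
Thus $s_\emptyset=0$. Suppose that $|s_\alpha|\le c_1$ for all words of length
at most $n$. For $|\alpha|=n$, use \eqref{eq:UP} to choose $x_{\alpha1}\in K$
such that $d_\alpha=|x_{\alpha1}-x_\alpha|$ satisfies
\begin{equation}\label{eq:feedback}
 \log\kappa\le2s_\alpha+\log(A^nd_\alpha)\le0.
\end{equation}
Then $C_1^{-1}\le A^nd_\alpha\le C_1$. Consequently the descendants of
$x_\alpha$ lie within $2C_1A^{-n}$ of $x_\alpha$. Also, two words whose longest
common prefix has length $k$ give points at distance at least $A^{-k}/(2C_1)$.
If $|x-x_\alpha|\le5r_n$ and $|z_{\alpha'}-x_{\alpha'}|\le2C_1A^{-n}$, it
follows that
\begin{equation}\label{eq:others}
 \Bigl|\sum_{\alpha'\ne\alpha}\log|x-z_{\alpha'}|-p_\alpha\Bigr|
 \le24C_1r_n\sum_{k<n}2^{n-k-1}A^k\le48C_1A^{-1/2}\le\frac12.
\end{equation}
Hence $|p_{\alpha i}-2p_\alpha-\log d_\alpha|\le1$ for $i=0,1$. Since
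$2^{n+1}q_{n+1}=2^{n+1}q_n-n\ell$, \eqref{eq:feedback} gives
$|s_{\alpha i}|\le c_1$. This closes the induction.

Let $O_n$ be the disjoint union of the disks $B_{r_n}(x_\alpha)$,
$|\alpha|=n$. Then $\overline O_{n+1}\subset O_n$, and (a) holds. Let $\nu$ be
the probability measure on $E$ which gives mass $2^{-n}$ to each of these
disks, and put
\[
 h(x)=\int\log|x-z|\,d\nu(z)-q_\infty,\qquad
 q_\infty=\lim_{k\to\infty}q_k=q_n-(n+1)2^{-n}\ell.
\]
For $A^{-1/4}r_n\le|x-x_\alpha|\le5r_n$, \eqref{eq:others} yields
\[
 \Bigl|2^nh(x)-\log\frac{|x-x_\alpha|}{r_n}-\frac32\ell\Bigr|\le c_1+1\le\frac\ell8.
\]
When $n=0$ this holds for all $|x|\ge A^{-1/4}R$, which proves (c). In
particular $\ell<2^nh\le2\ell$ on these annuli. By the maximum principle,
$h\le2^{1-n}\ell$ on the disks $B_{5r_n}(x_\alpha)$, and $h\ge2^{-n}\ell$
outside $O_n$. Thus $h>0$ outside the null set $E$. A subharmonic function is
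the limit of its averages over small disks, so $h\ge0$ everywhere. Therefore
$h$ is continuous and vanishes on $E$, and (b) follows.

Let $h_n(x)$ be the average of $h$ over $B_{2r_n}(x)$. It is subharmonic, and
$\Delta h_n\ge2^{-n-1}r_n^{-2}$ in $O_n$. It equals $h$ outside the disks
$B_{3r_n}(x_\alpha)$, so $0\le h_n-h\le2^{1-n}\ell$ everywhere. Then
\[
 \psi_n=\max\bigl\{0,\ \tfrac78h+\tfrac18h_n-2^{-n-2}\ell\bigr\}
\]
satisfies (d), because $h\ge2^{-n-1}\ell$ outside $O_{n+1}$.
\end{proof}

We shall glue supersolutions by taking minima. If $w_1,w_2$ are continuous and
$-\Delta w_i\ge f(w_i)+\eta$, then $w=\min\{w_1,w_2\}$ satisfies the same
inequality. Indeed, $-\Delta w_i\ge f(w)+\eta$ by monotonicity, and the
minimum of two superharmonic functions is superharmonic.

The next lemma is the main step. It constructs a supersolution of flux at most
$\pi m$ whose values on $K$ alone force a fixed multiple of $m$ into the
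nonlinear term. The multiple does not depend on $f$.

\begin{lemma}\label{lem:block}
There is $c_0>0$, depending only on $\kappa$, with the following property.
Given $M\ge1$ and $\delta\in(0,1]$, there is $m_0>0$ such that the following
holds whenever $0<m<m_0$, $0\le a\le M$, and $x_0\in K$. Take $x_0$ as the
origin, and put $T=\delta/m$ and $\BB=B_{e^{-T}}(0)$. Then there is
$w\in C(\overline\BB)$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $-\Delta w\ge f(w)+1$ in $\BB$, and $a\le w\le a+\frac m2(t-T)+\frac\delta4$;
\item $\int_\BB f(U)\,dx\ge c_0m$ for every nonnegative
$U\in C(\overline\BB)$ which is superharmonic in $\BB$ and equals $w$ on
$K\cap B_{e^{-9T}}(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $g=f+1$, $m_1=m/64$, and $\epsilon=2^{-10}A^{-1/2}$. Let $y$ be any solution of
\[
 y''=-e^{-2t}g(y),\qquad y(T)=a,\quad y'(T)=m/2,
\]
continued as long as $y'>0$. Define
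\[
 I(t)=\int_T^te^{-2s}g(y(s))\,ds,\qquad
 J(t)=e^{-2t}\sum_{n\ge0}\gamma^ng\bigl(y(t)+(1-2^{-n-1})m_1\ell\bigr).
\]
Both functions are continuous, and $J(t)\ge e^{-2t}g(y(t))$. While
$I+J\le\epsilon m$, we have $m/4\le y'\le m/2$. This cannot last forever,
since otherwise $g(a+m(t-T)/4)\le\epsilon me^{2t}$ for all $t\ge T$, contrary to
(i). Put $T_1=10M/m\ge10T$. For small $m$ and $t\le T_1+\ell$ we have
$y\le7M$, and so
\begin{equation}\label{eq:early}
 I(t)+J(t)\le Cg(8M)e^{-2\delta/m}\le\epsilon m/2.
\end{equation}
Hence there is a first time $t^*>T_1+\ell$ at which $I(t^*)+J(t^*)=\epsilon m$.

We close the radial profile $y$ with a cap over a Cantor set. Apply
Lemma~\ref{lem:cantor} with $R=A^{1/4}e^{-t^*}$, and put
\[
 S=y(t^*)+m_1\ell,\qquad g_n=g(S-2^{-n-1}m_1\ell),\qquad
 \Psi=m_1h+16R^2\sum_{n\ge0}\gamma^ng_n\psi_n.
\]
Since $16R^2\sum\gamma^ng_n=16A^{1/2}J(t^*)\le m_1$, we have
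$m_1h\le\Psi\le2m_1h$. Therefore
\begin{align*}
 S-\Psi&\ge y(t^*)-3m_1\ell>y(t^*-\ell/4)&&\text{for }|x|\le R,\\
 S-\Psi&<y(t^*)&&\text{for }|x|=e^{-t^*}.
\end{align*}
In $O_n\setminus\overline O_{n+1}$ we have $\Delta\Psi\ge g_n\ge g(S-\Psi)$.
These sets cover $O_0$ up to a null set, and $\Psi$ is subharmonic. Thus
$-\Delta(S-\Psi)\ge g(S-\Psi)$ in $B_R(0)$. Define
\[
 w=\begin{cases}
 y(t),&T\le t\le t^*-\ell/4,\\
 \min\{y(t),S-\Psi\},&t^*-\ell/4\le t\le t^*,\\
 S-\Psi,&t\ge t^*.
 \end{cases}
\]
Then (a) holds for small $m$. Moreover, $w=S$ on $E$, and $w\ge y(t)-m\ell$ on
$B_{e^{-t}}(0)$ for $T\le t\le t^*$.

Let $U$ be as in (b). For $T_1\le t\le t^*$, let $E^t$ and $h^t$ be given by
Lemma~\ref{lem:cantor} with radius $e^{-t}$. For $t=t^*-\ell/4$ we take the
$E$ and $h$ used above. If $L\le y(t)+m\ell$ and $U\ge L$ on $E^t$, then
\begin{equation}\label{eq:lower}
 U\ge L-mh^t\quad\text{in }\BB.
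\end{equation}
This follows from the maximum principle in $\BB\setminus E^t$, because on
$\partial\BB$
\[
 L-mh^t\le M+\tfrac m2(t-T)+m\ell-m(t-T)\le M+m\ell-\tfrac92M<0.
\]

First take $L=y(t)-m\ell$. Then $U\ge y(t)-3m\ell\ge y(t-12\ell)$ on
$B_{e^{-t}}(0)$, and integration over $T_1\le t\le t^*$ gives
\[
 \int_\BB g(U)\,dx\ge2\pi A^{-24}\bigl[I(t^*-12\ell)-I(T_1)\bigr].
\]
Next take $t=t^*-\ell/4$ and $L=S$. Then $U\ge S-2^{-n-1}m_1\ell$ on
$O_{n+8}$, and so
\[
 \int_\BB g(U)\,dx\ge\sum_{n\ge0}|O_{n+8}\setminus O_{n+9}|\,g_n
 \ge\pi(1-\gamma)\gamma^8J(t^*).
\]
Finally,
$I(t^*)-I(t^*-12\ell)\le A^{24}e^{-2t^*}g(y(t^*))\le A^{24}J(t^*)$. Combining
these three inequalities with \eqref{eq:early}, we obtain
\[
 \epsilon m=I(t^*)+J(t^*)\le\frac{\epsilon m}2+C(A)\int_\BB g(U)\,dx.
\]
Since $|\BB|=\pi e^{-2\delta/m}=o(m)$, this proves (b).
\end{proof}

\subsection{Removal of the defect}\label{ss:iterate}

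Now let $K\subset\Omega$. For a Green potential $u=G\alpha$ with
$\alpha\ge0$, write $\mass(u)=\alpha(\Omega)$. A nonnegative superharmonic
function lying below a Green potential is again a Green potential, and
\begin{equation}\label{eq:mass}
 G\alpha\le G\alpha'\quad\Longrightarrow\quad\alpha(\Omega)\le\alpha'(\Omega).
\end{equation}
To see \eqref{eq:mass}, integrate the inequality against
$-\Delta\min\{1,k\zeta\}$, where $\zeta=G[1]$, and let $k\to\infty$.

We call $u\in C(\overline\Omega)$ a \emph{$K$-solution} if two conditions
hold. First, $u=G[f(u)+\mu]$ for a measure $\mu\ge0$ on $K$. Second, for all
small $\eta>0$ there are functions
\[
 v_\eta=G[f(v_\eta)+\eta+\mu_\eta]\in C(\overline\Omega),\qquad
 \mu_\eta\ge0\text{ supported in }K,
\]
such that $v_\eta\ge u$, $v_\eta\to u$ uniformly, and
$\mass(v_\eta)\to\mass(u)$ as $\eta\downarrow0$. The second condition takes
the place of a nondegeneracy assumption. The \emph{defect} of $u$ is
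\[
 \dft(u)=\mu(K)=\mass(u)-\int_\Omega f(u)\,dx=\lim_{\eta\downarrow0}\mu_\eta(K).
\]
A $K$-solution is also a $K'$-solution for every $K'\supset K$.

\begin{lemma}\label{lem:project}
Let $\bar v$ be a strict supersolution. Let $\underline u\in C(\overline\Omega)$
satisfy $0\le\underline u\le\bar v$ and $-\Delta\underline u\le f(\underline u)$
in $\Omega\setminus K$. Then there is a $K$-solution $u$ with
$\underline u\le u\le\bar v$ and $u=\bar v$ on $K$.
\end{lemma}

\begin{proof}
The open set $\Omega\setminus K$ is regular for the Dirichlet problem, since
the function $h$ of Lemma~\ref{lem:cantor} is a barrier in the sense of
Bouligand. For small $\eta>0$, let $\mathcal T_\eta w$ be the continuous
function which equals $\bar v$ on $K\cup\partial\Omega$ and solves
$-\Delta\mathcal T_\eta w=f(w)+\eta$ in $\Omega\setminus K$. This map is
monotone in $w$ and $\eta$. It sends the continuous functions between
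$\underline u$ and $\bar v$ into an equicontinuous family of such functions.
Hence $\mathcal T_\eta^k\bar v$ decreases uniformly to a fixed point $v_\eta$
as $k\to\infty$. As $\eta\downarrow0$, $v_\eta$ decreases uniformly to a
function $u=v_0$.

For $\eta\ge0$, the function $v_\eta-G[f(v_\eta)+\eta]$ is harmonic outside
$K$. It lies below the superharmonic function $\bar v-G[f(v_\eta)+\eta]$ and
agrees with it on $K$. It therefore has the super-mean-value property at every
point, and so it is the potential of a measure $\mu_\eta\ge0$ on $K$. Finally,
the maximum principle in $\Omega\setminus K$ gives
$u\le v_\eta\le u+G[f(v_\eta)-f(u)+\eta]$. By \eqref{eq:mass},
$\mass(v_\eta)\to\mass(u)$.
\end{proof}

\begin{lemma}\label{lem:step}
There is $c\in(0,1)$, depending only on $\kappa$, with the following property.
For every $K$-solution $u$, every $z\in K$, and every $\eps>0$, there is a
$K$-solution $u^+\ge u$ such that
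\begin{gather}
 \dft(u^+)\le(1-c)\dft(u)+\eps,\qquad \mass(u^+)\le\mass(u)+\eps,\qquad
 \|u^+-u\|_{L^1}\le\eps,\label{eq:step1}\\
 u^+(x)\le u(x)+\eps\quad\text{if }\dist(x,K)\ge\eps,\qquad
 \sup_{B_\eps(z)}u^+\ge1/\eps.\label{eq:step2}
\end{gather}
\end{lemma}

\begin{proof}
It is enough to obtain additive errors $C\eps$, with $C$ depending only on
$\Omega$ and $K$. Choose $\eta\le1$ so small that $v=v_\eta$ satisfies
\[
 v\le u+\eps,\qquad\mass(v)\le\mass(u)+\eps,\qquad\mu_\eta(K)\ge\dft(u)-\eps.
\]
Choose $\delta\le\min\{\eps,1\}$ with $f(v+10\delta)\le f(v)+\eta/2$, and put
$M=\max v+3$.

We first replace part of $\mu_\eta$ by point masses. Take a grid of half-open
squares of small side $d$. One of its four parity classes carries at least a
quarter of $\mu_\eta$. Let $\nu$ be the restriction of $\mu_\eta$ to this
class. For each square $Q_i$ of the class with $\mu_\eta(Q_i)>0$, choose
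$x_i\in K\cap Q_i$ and put $2\pi m_i=\mu_\eta(Q_i)$. If no $x_i$ lies within
distance $d$ of $z$, add the point $z$ to the list, with $m_i=d$. The points
are $d$-separated. Put $W=\sum_i2\pi m_iG(\cdot,x_i)-G\nu$. We claim that, as
$d\to0$,
\begin{equation}\label{eq:W}
 \max_im_i\log\frac1d\to0,\qquad
 W=\sum_im_i\log\frac1{|x-x_i|}\,\mathbf 1_{B_{d/4}(x_i)}+o(1)\quad\text{uniformly}.
\end{equation}
The added point plainly satisfies the claim, so we ignore it. The kernel
$G_r(x,x')=G(x,x')-\frac1{2\pi}\log^+(r/|x-x'|)$ is continuous on
$\overline\Omega\times K$. Since $G\mu_\eta$ is continuous, Dini's theorem gives
\[
 \varpi(r):=\sup_x\int\log^+\frac r{|x-x'|}\,d\mu_\eta(x')\to0\qquad(r\to0).
\]
The first assertion follows from $2\pi m_i\log(r/2d)\le\varpi(r)$. For fixed
$r$, the kernel $G_r$ contributes $o(1)$ to $W$, by uniform continuity. If
$x'\in Q_i$, then $|x-x'|\le7\max\{|x-x_i|,d/4\}$, and hence
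\[
 \sum_i2\pi m_i\log^+\frac r{\max\{|x-x_i|,d/4\}}\le\varpi(7r).
\]
Thus $W$ differs from $\sum_im_i\log^+(d/(4|x-x_i|))$ by at most
$\varpi(r)+\varpi(7r)+o(1)$. This proves \eqref{eq:W}.

Fix $k$ such that $\zeta_K=\min\{1,k\zeta\}$ equals $1$ on $K$, and put
$P=v+W+\frac\delta3\zeta_K$. Then $P$ is a Green potential, with
$-\Delta P\ge f(v)+\eta$ and $\mass(P)\le\mass(u)+C\eps$. Take $d$ so small
that the error in \eqref{eq:W} and the oscillation of $v$ on each
$B_{d/4}(x_i)$ are at most $\delta/3$. Then $P\ge v$ on $K$, and hence in
$\Omega$ by the minimum principle. Also, $P\le v+\delta$ outside the disks
$B_{d/4}(x_i)$, and
\begin{equation}\label{eq:P}
 \Bigl|P-v(x_i)-m_i\log\frac1{|x-x_i|}\Bigr|\le\delta\quad\text{in }B_{d/4}(x_i).
\end{equation}
Put $T_i=\delta/m_i$ and $\BB_i=B_{e^{-T_i}}(x_i)$. By \eqref{eq:W},
$\overline\BB_i\subset B_{d/4}(x_i)$ for small $d$. Where $|x-x_i|>e^{-9T_i}$
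for all $i$, we have $P\le v+10\delta$, and so $-\Delta P\ge f(P)+\eta/2$.

Let $w_i$ be given by Lemma~\ref{lem:block} at $x_i$, with $m=m_i$ and
$a=v(x_i)+3\delta$. By \eqref{eq:P} and Lemma~\ref{lem:block}(a), $w_i>P$ on
$\partial\BB_i$, while $w_i<P$ for $|x-x_i|\le e^{-8T_i}$. Define
$\bar v=\min\{P,w_i\}$ in $\BB_i$, and $\bar v=P$ elsewhere. Then $\bar v$ is a
strict supersolution and $u\le v\le\bar v\le P$. Let $u^+$ be given by
Lemma~\ref{lem:project} with $\underline u=u$.

Since $u^+=w_i$ on $K\cap B_{e^{-9T_i}}(x_i)$, Lemma~\ref{lem:block}(b) gives
$\int_{\BB_i}f(u^+)\ge c_0m_i$. On the other hand,
$\int_{\BB_i}f(u)\le\pi f(M)e^{-2\delta/m_i}\le c_0m_i/2$ for small $d$. As
$u^+\ge u$ everywhere,
\[
 \int_\Omega f(u^+)\,dx-\int_\Omega f(u)\,dx\ge\frac{c_0}2\sum_im_i
 \ge\frac{c_0}{16\pi}\bigl(\dft(u)-\eps\bigr).
\]
Together with $\mass(u^+)\le\mass(P)$, this proves the first two estimates in
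\eqref{eq:step1}. The third, and the first estimate in \eqref{eq:step2}, follow
from $u^+\le P$ and \eqref{eq:W}. Finally,
$\sup_{\BB_i}f(u^+)\ge c_0m_ie^{2\delta/m_i}/\pi\to\infty$ as $d\to0$, and one
of the disks $\BB_i$ lies in $B_{2d}(z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thick}]
Clearly (iii) implies (ii). By \cite[Corollary~1]{BM91}, the Green potential
$u$ of an $L^1$ function satisfies $e^{k|u|}\in L^1(\Omega)$ for every $k>0$.
If (i) fails, every weak solution thus has $f(u)\in L^2(\Omega)$ and is
bounded. Hence (ii) implies (i).

Assume (i), and let $\Sigma$ be thick. Using a countable base of the topology,
choose uniformly perfect sets $L_j\subset\Sigma$ such that every open set
meeting $\Sigma$ contains $L_j$ for infinitely many $j$. Choose $z_j\in L_j$.
The sets $K_j=L_1\cup\dots\cup L_j$ are uniformly perfect. Let $v$ be the
strict supersolution in $(A_0)$. Lemma~\ref{lem:project}, with
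$\underline u=0$, gives a $K_1$-solution $u_0\le v$.

Given $u_{j-1}$, apply Lemma~\ref{lem:step} with $K=K_j$ and $z=z_j$, at least
once and until the defect is at most $2^{-j}$. Call the result $u_j$. Finitely
many steps suffice if every $\eps$ used at this stage is less than
$2^{-j-1}c$, where $c$ is the constant for $K_j$. We also arrange that the sum
of all the numbers $\eps$ is at most a given $\eps_0>0$.

The sequence $u_j$ increases to a function $u$ with
$\|u-u_0\|_{L^1}\le\eps_0$. Since $\int f(u_j)\le\mass(u_0)+\eps_0$, monotone
convergence gives $f(u_j)\to f(u)$ in $L^1$. The defects tend to zero, so
$u=G[f(u)]$ almost everywhere. By \eqref{eq:step2}, $u$ is bounded on compact
subsets of $\overline\Omega\setminus\overline\Sigma$, and it is essentially
unbounded on every open set that meets $\Sigma$. Thus $S(u)=\overline\Sigma$.
Finally, $0<|\{u>\max v+1\}|\le\eps_0$. Letting $\eps_0\to0$, we obtain
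infinitely many solutions.
\end{proof}

\subsection{The obstruction in the supercritical case}\label{ss:obstruction}

\begin{proof}[Proof of Proposition~\ref{prop:obstruction}]
Let $R=e^{-T}$ with $T$ large, and suppose that $S(u)=\{0\}$. Then $u$ is
positive and belongs to $C^1(\overline B_R\setminus\{0\})$. By the moving plane
theorem of Esposito, Farina, and Sciunzi \cite{EFS18}, a positive Dirichlet
solution in a punctured disk, with a locally Lipschitz nonlinearity, is
radial. Thus $y(t)=u(e^{-t})$ solves $y''=-e^{-2t}f(y)$ on $(T,\infty)$, with
$y(T)=0$ and $y\to\infty$. Also $2\pi y'(t)=\int_{|x|<e^{-t}}f(u)\,dx$
decreases to $0$. Define $\PP$ as in Lemma~\ref{lem:ode}, now with $\tau=t$.
By \eqref{eq:poho},
\[
 \PP'\ge y|y''|-4te^{-2t}\F(y).
\]
By \eqref{eq:super}, there are $\epsilon,c\in(0,1)$ such that
$4\F(s)\log\F(s)\le(1-c)(2-\epsilon)sf(s)$ for large $s$. If
$\log\F(y)\ge(2-\epsilon)t$, then $y$ is large, and
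$\PP'\ge cy|y''|\ge2|y''|$. Otherwise $\PP'\ge y|y''|-4te^{-\epsilon t}$, and
we note that $|y''|\le f(2)e^{-2t}$ when $y\le2$. In all cases,
\[
 \PP'\ge2|y''|-Cte^{-\epsilon t}.
\]
Let $y(T_1)=1$ and $\sigma=y'(T_1)=\int_{T_1}^\infty|y''|\,dt$. For
$t\le T_1$ we have $y'(t)\le\sigma+f(1)e^{-2t}$, and integration gives
$\sigma\ge1/(2T_1)$. Since $\PP(T_1)\ge-\sigma$, we obtain
\[
 \liminf_{t\to\infty}\PP(t)\ge\sigma-CT_1e^{-\epsilon T_1}>0.
\]
On the other hand, $y$ is concave and $y'\to0$, so $ty'\le y\le t$ for large
$t$. It follows that $2te^{-2t}\F(y)\ge c'>0$ for large $t$, and in particular
$\log\F(y)\ge t$. Then \eqref{eq:super} gives
\[
 |y''|\ge\frac{2e^{-2t}\F(y)\log\F(y)}y\ge\frac{c'}t
\]
for large $t$. This contradicts the integrability of $y''$.
\end{proof}

\section{Nonlinearities of exponential type}\label{sec:examples}

Put $F(s)=\int_s^\infty d\tau/f(\tau)$. Conditions $(f_1)$ and $(f_2)$ of
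\cite{FIRT25,FIRT26} require that, near infinity, $f$ is $C^2$, $f$ and $f'$
are positive, and $F$ is finite, and that
\begin{equation}\label{eq:f2}
 f'F\to1,\qquad
 f'F(-\log F)^2\Bigl(\frac{ff''F}{f'}-1\Bigr)\to\frac1B
 \quad\text{for some }B\in[1,\infty).
\end{equation}
The parameter $B$ decides which of our results applies.

\begin{proposition}\label{prop:class}
Let $f$ be locally Lipschitz on $[0,\infty)$ and satisfy $(A_0)$, $(f_1)$, and
$(f_2)$. Then conclusion \textup{(iii)} of Theorem~\ref{thm:thick} holds. If
$B>2$, Theorem~\ref{thm:all} applies. If $B<2$,
Proposition~\ref{prop:obstruction} applies.
\end{proposition}

\begin{proof}
Put $L=-\log F$ and $k=fF$, so that $L'=1/k$ and $k'=f'F-1\to0$. By
\eqref{eq:f2} and l'H\^opital's rule, $Lk'\to-1/B$; see
\cite[(1.4)]{FIRT26}. Since $Lk'=d\log k/d\log L$, we have $k\to0$ and
$1/k\le L^2$ near infinity. From $(kL)'\to1-1/B$ we get $kL/s\to1-1/B$. Next,
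$(fk)'/f=f'F+k'\to1$, so $\F/(fk)\to1$, and then $(\log\F)/L\to1$. By
\eqref{eq:f2}, $kf'/f\to1$ and $kf''/f'\to1$. These relations imply $(A_1)$.
They also give
\[
 \frac{sf(s)}{\F(s)\log\F(s)}\longrightarrow\frac B{B-1}\in(1,\infty].
\]
Hence $(A_2)$ holds if $B>2$, and \eqref{eq:super} holds if $B<2$.
\end{proof}

The iterated exponentials have $B=1$ by \cite[Proposition~3.1]{FIRT26}, so they
belong to the last case.

\begin{proof}[Proof of Corollary~\ref{cor:model}]
For $f(s)=\lambda e^{s^p}$ we have $sf/(\F\log\F)\to p$, and $(A_1)$ holds when
$p>1$. Parts (a) and (c), and part (b) for $p<2$, follow from
Theorems~\ref{thm:all} and~\ref{thm:thick} and
Proposition~\ref{prop:obstruction}. In (c), we rescale the unit disk to the
disk of radius $\sqrt\lambda$. If $f(s)=\lambda s^me^{s^2}$ for large $s$, then
\[
 \frac{sf(s)}{\F(s)}=2s^2+O(1),\qquad\log\F(s)=s^2+(m-1)\log s+O(1).
\]
The expression in $(A_2)$ therefore equals $-2(m+1)\log s+O(1)$, and
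Theorem~\ref{thm:all} applies for $m>-1$. The cases $m=0$ and $m=1$ complete
the proof.
\end{proof}

\begin{remark}
If $f(s)\le Ce^{Cs^2}$, a singular solution cannot belong to $H^1_0(\Omega)$,
by Trudinger's inequality. For faster growth we make no claim about the energy
of the solutions in Theorem~\ref{thm:thick}. Nor do we characterize all
singular sets under \eqref{eq:super}. In that range, thickness is sufficient,
and Proposition~\ref{prop:obstruction} shows only that some restriction on the
set is needed.
\end{remark}

\end{document}
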